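\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Fast diffusion without displacement convexity]
{Sharp asymptotics of confined fast diffusion\\ without displacement convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper deals with the equation $v_t=\Delta v^m+\nabla\cdot(v\nabla W)$ in $\RR^d$, for $d\ge3$ and $0<m<1$. If $D^2W\ge{\rm Id}$, exponential convergence to equilibrium is classical in the range $m\ge(d-1)/d$ of displacement convexity. We show that it holds in the larger range $m\ge(d-2)/(d-1)$, with $m>1/2$ if $d=3$, for all non-negative data with a finite moment, and we find the optimal rate. The new threshold is sharp: below it, for a suitable uniformly convex potential, compactly supported data converge no faster than a power of time. For data lying between two stationary states, exponential convergence persists exactly for $m>(d-3)/(d-2)$, with constants independent of the potential. Non-convex potentials are covered under a growth condition.
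\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of the non-negative solutions of
\begin{equation}\label{FP}
\left\{\begin{array}{ll}
\partial_tv=\Delta v^m+\nabla\cdot(v\,\nabla W)&\quad\mbox{in }(0,\infty)\times\RR^d\,,\\[2mm]
v(0,\cdot)=v_0\,,&
\end{array}\right.
\end{equation}
where $d\ge3$, $m\in(0,1)$, and $W$ is a confining potential with $\min W=0$. The stationary states are
\[
V_D(x):=\Big(\frac{1-m}m\,\big(D+W(x)\big)\Big)^{-\alpha}\,,\qquad D>0\,,\qquad\alpha:=\frac1{1-m}\,.
\]
When $W=|x|^2/2$, Problem~\eqref{FP} is the fast diffusion equation $u_\tau=\Delta u^m$ in self-similar variables, and the $V_D$ are the Barenblatt profiles. These profiles are integrable for $m>m_c$, and their differences are integrable for $m>m_*$, where
\[
m_c:=\frac{d-2}d\,,\qquad m_*:=\frac{d-4}{d-2}\,.
\]

Two theories give rates of convergence. The first applies to uniformly convex potentials in general. If $D^2W\ge{\rm Id}$, the relative entropy decays like $e^{-2t}$ and the $\LL^1$ distance to equilibrium like $e^{-t}$. This goes back to F.~Otto~\cite{O} and to \cite{CT,DD} for quadratic $W$, and to \cite{CJMTU} in general; see \cite{ACM} for a recent account. It requires
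\[
m\ge m_1:=\frac{d-1}d\,,
\]
which is R.~McCann's condition for displacement convexity~\cite{Mc} and also the limit of the Bakry--\'Emery method.

The second theory goes below $m_1$, but concerns the quadratic potential. After the works \cite{CV,DM,KM} on the range $m>m_c$, A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez proved in~\cite{BBDGV} that, for $m\ne m_*$, integrable perturbations of a Barenblatt profile which lie between two such profiles converge at the rate given by a Hardy--Poincar\'e inequality. The optimal constant was computed in~\cite{BDGV}, and finer results can be found in~\cite{BS,DKM}. General data are reached in this theory through scale invariance and explicit self-similar barriers. Neither is available for other potentials. Convergence without rates, for radial potentials, is studied in~\cite{CGV}.

We ask how far exponential convergence extends for \emph{all} uniformly convex potentials. The answer involves two more exponents,
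\[
m_2:=\frac{d-2}{d-1}\,,\qquad m_3:=\frac{d-3}{d-2}\,,
\]
and the number
\[
s:=\min\{2\,,\ \alpha+2-d\}\,.
\]
The exponents $m_1>m_2>m_3$ correspond to $\alpha=d$, $d-1$, $d-2$, that is, to $s=2$, $1$, $0$. We shall see that the optimal rate in $\LL^1$ is $s/2$. The threshold is $m_2$ for arbitrary data, and $m_3$ for data of the type considered in~\cite{BBDGV}.

\subsection*{Assumptions and main results}

Throughout the paper the potential satisfies the following condition.\smallskip

\noindent(H0) $W$ is smooth, $\min W=0$, and for some $K\ge0$,
\[
x\cdot\nabla W(x)\ge W(x)+\tfrac12\,|x|^2-K\quad\forall\;x\in\RR^d\,.
\]
Several wells are allowed, and no upper bound is imposed on $W$ or on its derivatives. The main example, for which $K=0$, is:\smallskip

\noindent(H0') $W$ is smooth, $D^2W\ge{\rm Id}$, and $W(0)=\min W=0$.\smallskip

\noindent We consider two classes of initial data.\smallskip

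\noindent(H1) $m>m_c$, and $v_0\in\LL^1(\RR^d)$ is non-negative with positive mass.\smallskip

\noindent(H2) $m>m_*$, and $V_{D_0}\le v_0\le V_{D_1}$ for some $D_0>D_1>0$.\smallskip

\noindent In either case there is exactly one $D>0$ such that $\int_{\RR^d}(v_0-V_D)\dx=0$, and $D$ denotes this value in the statements below. By \emph{the} solution of~\eqref{FP} we mean the limit of the solutions of the no-flux problems in large balls, see Lemma~\ref{Lem:approx}. For $m>m_*$ the measure ${\rm d}\mu_D:=\frac1m\,V_D^{2-m}\dx$ is finite, and we define the Hardy--Poincar\'e constant
\begin{equation}\label{gap}
\lambda_D:=\inf_f\frac{\int_{\RR^d}|\nabla f|^2\,V_D\dx}{\int_{\RR^d}|f-\bar f|^2\rd\mu_D}\,.
\end{equation}
Here $f$ is bounded, locally Lipschitz and not constant, and $\bar f$ is its average with respect to $\mu_D$. Our main result is the following.

\begin{theorem}[Convergence with rate for arbitrary data]\label{Thm:1}
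Let $d\ge3$, $m\in[m_2,1)$ and $m>1/2$. Assume {\rm(H0)}, {\rm(H1)} and $\int_{\RR^d}|x|^s\,v_0\dx<\infty$. Then $\lambda_D>0$, and for any $\kappa<\min\{\lambda_D,s/2\}$ there is a constant $C$ such that
\begin{equation}\label{main}
\int_{\RR^d}|v(t)-V_D|\,(1+|x|^s)\dx\le C\,e^{-\kappa t}\quad\forall\;t\ge0\,.
\end{equation}
If {\rm(H0')} holds, then \eqref{main} is true for any $\kappa<s/2$.
\end{theorem}

The condition $m>1/2$ only removes the endpoint $m=m_2$ in dimension~$3$. Below $m_2$, the result survives if the data are bounded from below.

\begin{theorem}[Data above a stationary state]\label{Thm:2}
Let $d\ge3$ and $m\in(m_3,1)$. Assume {\rm(H0)}, {\rm(H1)}, that $v_0\ge V_{D_0}$ for some $D_0>0$, and that $\int_{\RR^d}|x|^s\,|v_0-V_D|\dx<\infty$. Then the conclusions of Theorem~{\rm\ref{Thm:1}} hold.
\end{theorem}

With a bound on both sides, the mass may be infinite and the estimate becomes uniform. It is expressed in terms of the \emph{relative entropy}
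\[
\cF[v]:=\frac1{1-m}\int_{\RR^d}\big[V_D^m-v^m+m\,V_D^{m-1}\,(v-V_D)\big]\dx\,.
\]

\begin{theorem}[Uniform decay of the relative entropy]\label{Thm:3}
Let $d\ge3$, assume {\rm(H0)} and {\rm(H2)}, and let $\lambda:=\inf\{\lambda_{D'}:D_1\le D'\le D_0\}$. There is a constant $C$, depending only on $m$ and $D_0/D_1$, such that
\[
\cF[v(t)]\le C\,\cF[v_0]\,e^{-2\lambda t}\quad\forall\;t\ge0\,.
\]
In particular, if {\rm(H0')} holds and $m>m_3$, then $\cF[v(t)]\le C\,\cF[v_0]\,e^{-st}$.
\end{theorem}

A single potential shows that the rate and the two thresholds cannot be improved. We write $B_r$ for the ball of radius $r$ centered at the origin.

\begin{theorem}[Optimality]\label{Thm:4}
Let $d\ge3$. There is a radial potential satisfying {\rm(H0')} with the following properties.
\begin{enumerate}
\item[{\rm(i)}] Let $m_*<m\le m_1$. Let $v_0\ne V_D$ be radial, satisfy {\rm(H2)}, and be such that $\int_{B_r}(v_0-V_D)\dx\ge0$ for all $r>0$. Then
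\[
\limsup_{t\to\infty}\;e^{\kappa t}\,\|v(t)-V_D\|_1=\infty\quad\forall\;\kappa>\tfrac12\max\{s,0\}\,.
\]
\item[{\rm(ii)}] Let $m_c<m<m_2$. For every compactly supported $v_0$ satisfying {\rm(H1)},
\[
\limsup_{t\to\infty}\;t^\beta\,\|v(t)-V_D\|_1=\infty\quad\forall\;\beta>\frac{2\alpha-d}{d-1-\alpha}\,.
\]
\end{enumerate}
\end{theorem}

Some remarks are in order.

\noindent(a) The function equal to $V_{D_1}$ in $B_1$ and to $V_{D_0}$ outside is admissible in Theorem~\ref{Thm:4},~(i). It also satisfies the assumptions on $v_0$ of Theorems~\ref{Thm:1}--\ref{Thm:3}, in their respective ranges of~$m$.

\noindent(b) The threshold $m_2$ is a nonlinear effect. Take $\max\{m_c,m_3\}<m<m_2$ and the potential of Theorem~\ref{Thm:4}. The linearized equation has a spectral gap and the solutions of Theorem~\ref{Thm:2} converge exponentially fast, but no solution with compactly supported data does.

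\noindent(c) For $m\ge m_1$, the quadratic potential is the slowest one in the class (H0'). This fails below $m_1$. If $W=|x|^2/2$ and $d/2+1\le\alpha<d$, then $\lambda_D=2-d/\alpha>s/2$ by~\cite{BDGV}. For this potential $\lambda_D$ does not depend on $D$, so Theorem~\ref{Thm:3} contains the entropy estimate of~\cite{BBDGV} for $m>m_*$.

\noindent(d) The constant in~\eqref{main} comes from a compactness argument and depends on $W$ and $v_0$. We do not know whether the limiting value of $\kappa$ is admissible. For arbitrary data, the case $d=3$, $m=1/2$ is left open.

\subsection*{Further comments}

For $m<m_1$ the entropy production does not control the entropy, as one sees by concentrating a fixed amount of mass at a minimum of $W$. The smoothing effect removes this obstruction. A more serious one comes from the tails. A uniformly convex potential may grow almost linearly over a long range of scales. Such a region acts as a bottleneck, and if the solution is too small beyond it, the missing mass has to flow through it against the drift.

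Our main tool is the relative entropy with the weight $|x|^{s-2}$, restricted to the set where $v<V_D$. This quantity is exactly the nonlinear error in the evolution of the moment of order $s$ of $|v-V_D|$. Proposition~\ref{Prop:E} shows that it decays at the rate $s/2$, up to local terms, however small $v/V_D$ may be. The proof completes a square, as is done for Hardy inequalities in~\cite[Appendix~A]{BBDGV}. The remainder has the sign of $s-1$, and this is the origin of $m_2$. The local terms are then handled by duality and compactness. The general scheme, which combines a moment estimate with a spectral gap known in a smaller space, is familiar for linear semigroups, see~\cite{GMM}.

Convexity is used only to evaluate the rate, through the linear estimate $\lambda_D\ge s/2$. For $m\ge m_1$ this estimate is due to V.H.~Nguyen~\cite{N}, following~\cite{BL}. Smaller exponents are considered in~\cite{H} under an additional upper bound on $D^2W$. We derive the form we need from the localization method of~\cite{LS,K}.

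Section~\ref{Sec:basic} constructs the solutions and collects their basic properties. Section~\ref{Sec:norate} proves convergence without rate, and Section~\ref{Sec:lin} studies the linearized equation. The weighted entropy estimate is established in Section~\ref{Sec:weighted}, and Theorems~\ref{Thm:1}--\ref{Thm:3} are proved in Section~\ref{Sec:rates}. Appendix~\ref{App:A} contains the bound on $\lambda_D$, and Appendix~\ref{App:B} the proof of Theorem~\ref{Thm:4}.

\section{Basic estimates}\label{Sec:basic}

\subsection{Passing to the pressure}

Let $V:=V_D$, $\mu:=\mu_D$ and
\[
P:=D+W=(\alpha-1)\,V^{m-1}\,,\qquad U_D:=-\,\partial_DV_D=\frac{\alpha\,V_D}{D+W}\,,
\]
so that ${\rm d}\mu_D=U_D\dx$. By (H0), $\partial_r(W/r)\ge\frac12-K/r^2$ along rays. Hence $P\ge c\,(1+|x|^2)$ for some $c>0$. It follows that $\mu$ is finite if $m>m_*$, and that $V$ is integrable if $m>m_c$. In the latter case $\int V_D\dx\to\infty$ as $D\to0$, because $W$ vanishes at least quadratically at a minimum. This justifies the definition of $D$.

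For a positive solution $v$, define
\[
w:=v-V\,,\qquad a:=\frac{v^m-V^m}{v-V}\,,\qquad q:=(\alpha-1)\,v^{m-1}-P\,,
\]
with $a=m\,V^{m-1}=P/\alpha$ where $v=V$. Then $0<a\le V^{m-1}$ and $v=V_{D+q}$. In particular, $q>0$ if and only if $w<0$. Equation~\eqref{FP} takes the two forms
\begin{equation}\label{forms}
\partial_tv=-\,\nabla\cdot(v\,\nabla q)\,,\qquad\partial_tw=\Delta(a\,w)+\nabla\cdot(w\,\nabla W)\,.
\end{equation}
The density of $\cF$ is
\begin{equation}\label{e}
\mathsf e:=(P-\alpha\,a)\,w=\int_0^qr\,U_{D+r}\rd r\ge0\,.
\end{equation}
Let $\mathsf e^-$ be equal to $\mathsf e$ where $w<0$, and to $0$ elsewhere. With $w_\pm:=\max\{\pm w,0\}$, the bound on $a$ gives
\begin{equation}\label{eminus}
\mathsf e^-\le V^{m-1}\,w_-\le V^m\,.
\end{equation}
The linearized operator is
\[
\cL f:=\frac P\alpha\,\Delta f-\nabla W\cdot\nabla f=\frac1{U_D}\,\nabla\cdot(V\,\nabla f)\,.
\]

We use the cut-off functions $\chi_\rho(x):=\chi(|x|/\rho)$, where $\chi$ is smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $m>m_*$,
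\begin{equation}\label{cutoff}
\int_{\RR^d}\big(|\nabla\chi_\rho|^2+|\Delta\chi_\rho|\big)\,V\dx=O\big(\rho^{\,d-2-2\alpha}\big)\to0\quad\mbox{as}\quad\rho\to\infty\,.
\end{equation}

\subsection{Approximation and conservation of mass}

For large integers $i$, let $v_i$ solve the equation in $B_i$ with the no-flux condition $(\nabla v_i^m+v_i\nabla W)\cdot x=0$ on $\partial B_i$. We choose smooth positive data $v_{0,i}$, equal to $V$ near $\partial B_i$, such that
\[
\int_{B_i}|v_{0,i}-v_0|\,(1+|x|^2)\dx\to0\,.
\]
We also require them to satisfy any of the bounds $v_0\ge V_{D_0}$, $v_0\le V_{D_1}$ that is assumed of $v_0$.

Each $V_{D'}$ solves the no-flux problem. Since $x\cdot\nabla W\ge0$ on $\partial B_i$, the function $C\,e^{Ct}$ is a supersolution for $C=C(i)$ large. So $v_i$ is global, smooth and positive by the classical theory~\cite{LSU}, and the bounds by $V_{D_0}$ and $V_{D_1}$ are preserved.

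For two solutions $u$ and $\tilde u$ and a smooth function $\varphi\ge0$, Kato's inequality gives
\begin{equation}\label{Kato}
\frac{\rm d}{{\rm d}t}\int(u-\tilde u)_+\,\varphi\dx\le\int\big[(u^m-\tilde u^m)_+\,\Delta\varphi-(u-\tilde u)_+\,\nabla W\cdot\nabla\varphi\big]\dx\,.
\end{equation}
This holds if $\varphi$ is compactly supported. It also holds on $B_i$ if both solutions satisfy the no-flux condition and $x\cdot\nabla\varphi\ge0$ on $\partial B_i$.

\begin{lemma}\label{Lem:approx}
Assume {\rm(H1)} or {\rm(H2)}. The functions $w_i:=v_i-V$, extended by zero, converge in $C([0,T];\LL^1(\RR^d))$ for every $T>0$. The limit $w=v-V$ does not depend on the choice of the $v_{0,i}$, and $\int_{\RR^d}w(t)\dx=0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We localize as in~\cite{HP}. For $\rho$ large we have $\nabla W\cdot\nabla\chi_\rho\le0$. By~\eqref{Kato}, for $i,k>2\rho$,
\begin{equation}\label{Cauchy}
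\frac{\rm d}{{\rm d}t}\int|v_i-v_k|\,\chi_\rho\dx\le\int\big[\,|v_i^m-v_k^m|\,|\Delta\chi_\rho|+|v_i-v_k|\,|\nabla W\cdot\nabla\chi_\rho|\,\big]\dx\,.
\end{equation}
Under (H1), H\"older's inequality gives $\int v_i^m\,|\Delta\chi_\rho|\dx\le C\rho^{\,d/\alpha-2}$, and $d/\alpha<2$. Moreover,
\[
\frac{\rm d}{{\rm d}t}\int_{B_i}v_i\,(1-\chi_\rho)\dx+\int v_i\,|\nabla W\cdot\nabla\chi_\rho|\dx=-\int v_i^m\,\Delta\chi_\rho\dx\,.
\]
Therefore the mass of $v_i$ outside $B_{2\rho}$ and the time integral of the right-hand side of~\eqref{Cauchy} both tend to $0$ as $\rho\to\infty$, uniformly in $i$, $k$ and $t\le T$.

Under (H2), we have $|v_i^m-V^m|\le C\,V$ and $|w_i|\le C\,U_D\in\LL^1$. The same two conclusions follow from~\eqref{cutoff}, because
\[
\int U_D\,|\nabla W\cdot\nabla\chi_\rho|\dx=\int\nabla V\cdot\nabla\chi_\rho\dx=-\int V\,\Delta\chi_\rho\dx\,.
\]
In both cases $(w_i)$ is a Cauchy sequence, and the same argument compares two different approximations. Finally, $\int w_i(t)\dx$ is constant in time and tends to $0$ as $i\to\infty$.
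\end{proof}

\subsection{Regularity estimates}

\begin{lemma}\label{Lem:reg}
Assume {\rm(H1)} or {\rm(H2)}. For any $R$, $t_0>0$, the functions $v_i$ with $i$ large are uniformly bounded and uniformly H\"older continuous on $[t_0,\infty)\times B_R$. On the open set where $v>0$, the function $v$ is smooth and $v_i\to v$ in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
Under (H2) the equation is locally uniformly parabolic. Assume (H1). Let $z:=\max\{v_i,1\}$, let $p\ge2$, and let $\eta$ be a cut-off function in space and time, supported in $B_{2R}$. Multiply the equation by $(z^{p-1}-1)\,\eta^2$. After an integration by parts, the drift contributes at most $C\int z^p\,(\eta^2+\eta\,|\nabla\eta|)\dx$, where $C$ depends on $\|W\|_{C^2(B_{2R})}$. We obtain the usual energy estimate
\[
\sup_t\int z^p\eta^2+\iint\big|\nabla\big(z^{(p+m-1)/2}\,\eta\big)\big|^2\le C\,p^2\iint z^p\,\big(\eta^2+|\nabla\eta|^2+\eta\,|\partial_t\eta|\big)\,.
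\]
By the parabolic Sobolev inequality, it improves the exponent $p$ to $p'$, where $p'-p_*=(1+2/d)(p-p_*)$ and $p_*:=d\,(1-m)/2<1$. For nested cylinders $Q'\subset Q''$ of bounded size, at parabolic distance $\delta$, Moser's iteration then gives
\[
\sup_{Q'}z\le C\,\delta^{-c}\Big(\iint_{Q''}z^2\Big)^{\frac1{2-p_*}}\le C\,\delta^{-c}\Big(\sup_{Q''}z\Big)^{\frac1{2-p_*}}\,.
\]
The second inequality uses the bound on the mass. Since $2-p_*>1$, an iteration over increasing cylinders yields the uniform bound.

We now have $|v_i\nabla W|\le C\,v_i^m$ locally. Bounded non-negative solutions of $\partial_tu=\nabla\cdot(\nabla u^m+b)$ with $|b|\le C\,u^m$ satisfy interior H\"older estimates, with constants depending only on these bounds, see~\cite[Appendix~B]{DGV}. The last assertion follows from Schauder estimates.
\end{proof}

\subsection{Relative entropies}

Let $\psi$ be a non-decreasing $C^1$ function with $\psi(0)=0$, and define
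\[
\cH_\psi:=\int\int_0^{q}\psi(r)\,U_{D+r}\rd r\dx\,.
\]
Functionals of this type are studied in~\cite{ACM}. The choice $\psi(r)=r$ gives $\cF$.

\begin{lemma}\label{Lem:entropy}
Under {\rm(H2)}, $\cH_\psi$ is absolutely continuous in time, and
\begin{equation}\label{dH}
\frac{\rm d}{{\rm d}t}\,\cH_\psi=-\int_{\RR^d}v\,\psi'(q)\,|\nabla q|^2\dx\,.
\end{equation}
Under {\rm(H1)},
\begin{equation}\label{dissip}
\int_0^\infty\!\!\int_{\{v>0\}}\frac{v\,|\nabla q|^2}{1+q^2}\dx\rd t<\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{forms}, the time derivative of the density of $\cH_\psi$ is $\psi(q)\,\nabla\cdot(v\nabla q)$. Under (H2), $q$ is bounded and $v\le C\,V$. Integrating against $\chi_\rho^2$ produces the error term $-2\int v\,\psi(q)\,\chi_\rho\nabla q\cdot\nabla\chi_\rho\dx$. For $\psi(r)=r$, Young's inequality and~\eqref{cutoff} show that $\iint v\,|\nabla q|^2$ is finite. For any $\psi$, the time integral of the error then tends to $0$ by the Cauchy--Schwarz inequality.

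Under (H1), identity~\eqref{dH} holds for $v_i$ on $B_i$. With $\psi=\arctan$, the initial value of $\cH_\psi$ is at most $\frac\pi2\,\|w_i(0)\|_1$. Fatou's lemma gives~\eqref{dissip}.
\end{proof}

\section{Convergence without rate}\label{Sec:norate}

In Sections~\ref{Sec:norate}--\ref{Sec:weighted} we assume $m>m_3$, that is, $s>0$.

\subsection{Moment estimates}

Fix a smooth positive function $\varphi$ which equals $|x|^s$ for $|x|\ge1$. Define
\[
X_i^\pm(t):=\int_{B_i}(w_i)_\pm\,\varphi\dx\,,\qquad y_i(t):=\int_{B_R}|w_i|\dx\,,\qquad y(t):=\int_{B_R}|w|\dx\,.
\]
The radius $R>1$ and the constants below may depend on $\kappa$, but not on $i$ or $t$. We omit the index $i$ under the integral sign.

\begin{lemma}\label{Lem:moment}
Let $0<\kappa<s/2$. For $R$ and $C$ large enough,
\begin{equation}\label{Lyap}
\cL\varphi\le-\,\kappa\,\varphi+C\,\mathbf 1_{B_R}\,,
\end{equation}
and
\begin{align}
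\frac{\rm d}{{\rm d}t}X_i^+&\le-\,\kappa\,X_i^++C\,y_i\,,\label{Xplus}\\
\frac{\rm d}{{\rm d}t}X_i^-&\le-\,\kappa\,X_i^-+C\,y_i+s\int_{B_i\setminus B_1}\mathsf e^-\,|x|^{s-2}\dx\,.\label{Xminus}
\end{align}
If $v_0\ge V_{D_0}$, the last term can be omitted.
\end{lemma}

\begin{proof}
For $|x|\ge1$ we have $0\le\Delta\varphi\le s\,\alpha\,|x|^{s-2}$, because $s+d-2\le\alpha$. By (H0),
\[
\cL\varphi\le s\,|x|^{s-2}\,(P-x\cdot\nabla W)\le s\,|x|^{s-2}\,\big(D+K-\tfrac12\,|x|^2\big)\,,
\]
which proves~\eqref{Lyap}. Next, by~\eqref{Kato},
\[
\frac{\rm d}{{\rm d}t}X_i^\pm\le\int_{B_i}w_\pm\,(a\,\Delta\varphi-\nabla W\cdot\nabla\varphi)\dx\,.
\]
The integral over $B_1$ is at most $C\,y_i$, since $a\le V^{m-1}$. Outside $B_1$ we use~\eqref{e}, which gives $\alpha\,a\,w_+\le P\,w_+$ and $\alpha\,a\,w_-=P\,w_-+\mathsf e^-$. This proves \eqref{Xplus} and~\eqref{Xminus}. If $v_0\ge V_{D_0}$, then $\alpha\,a\le D_0+W$ everywhere, and we repeat the proof of~\eqref{Lyap} with $D_0$ in place of $D$.
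\end{proof}

\subsection{Local convergence}

\begin{proposition}\label{Prop:conv}
Assume {\rm(H1)} and $\int_{\RR^d}|x|^s\,|v_0-V|\dx<\infty$. As $t\to\infty$, the translates $v(t+\cdot)$ converge to $V$ in $C^\infty_{\rm loc}(\RR\times\RR^d)$. Consequently, $a(t+\cdot)\to P/\alpha$ in the same sense.
\end{proposition}

\begin{proof}
By~\eqref{Xplus}, $\int w_+(t)\,\varphi\dx$ is bounded. Since $v\le V+w_+$, the family $\{v(t)\}$ is tight. Let $t_n\to\infty$. By Lemma~\ref{Lem:reg}, a subsequence of $v(t_n+\cdot)$ converges locally uniformly to a continuous function $v_\infty$, which has the mass of $V$ at every time.

The convergence is smooth on $\{v_\infty>0\}$, and \eqref{dissip} shows that $\nabla q_\infty=0$ there. Fix a time and a connected component of the positivity set of $v_\infty$. On this component $v_\infty=V_{D'}$ for some real $D'$. Such a function cannot tend to $0$ at a finite boundary point. So the component is $\RR^d$ and $D'>0$, and the mass forces $D'=D$. The limit is thus unique and positive, and Schauder estimates complete the proof.
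\end{proof}

\section{Linearization}\label{Sec:lin}

The first lemma uses the Lyapunov function argument of~\cite{BBCG}.

\begin{lemma}\label{Lem:gap}
The constant $\lambda_D$ is positive.
\end{lemma}

\begin{proof}
If $f$ is Lipschitz and compactly supported, then
\[
\int f^2\,\frac{-\cL\varphi}\varphi\rd\mu=\int\nabla\Big(\frac{f^2}\varphi\Big)\cdot\nabla\varphi\;V\dx\le\int|\nabla f|^2\,V\dx\,.
\]
By~\eqref{Lyap}, we get $\kappa\int f^2\rd\mu\le\int|\nabla f|^2\,V\dx+C\int_{B_R}f^2\dx$. By~\eqref{cutoff}, this extends to bounded, locally Lipschitz functions. Subtract from $f$ its average on $B_R$ and apply the Poincar\'e inequality in $B_R$.
\end{proof}

\begin{lemma}\label{Lem:lin}
Let $g\in C_c^\infty(\RR^d)$. The problem $\partial_t\gamma=\cL\gamma$, $\gamma(0)=g$, has a unique bounded classical solution. For any $0<\kappa<\min\{\lambda_D,s/2\}$ there is a constant $C_g$ such that
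\[
|\gamma(t,x)-\bar g|\le C_g\,e^{-\kappa t}\,\varphi(x)\quad\forall\;(t,x)\in[0,\infty)\times\RR^d\,.
\]
\end{lemma}

\begin{proof}
The solutions of the Neumann problems in $B_i$ are bounded by $\|g\|_\infty$, and a subsequence converges to a solution. For uniqueness, note that $\cL\varphi\le C\varphi$ and $\varphi\to\infty$ at infinity. So the difference of two bounded solutions is at most $\varepsilon\,e^{Ct}\varphi$ for every $\varepsilon>0$.

The cut-off argument of Lemma~\ref{Lem:entropy} shows that $\int\gamma\rd\mu$ is constant and that
\[
\frac{\rm d}{{\rm d}t}\int|\gamma-\bar g|^2\rd\mu=-\,2\int|\nabla\gamma|^2\,V\dx\le-\,2\,\lambda_D\int|\gamma-\bar g|^2\rd\mu\,.
\]
Interior estimates then give $|\gamma-\bar g|\le C\,e^{-\kappa t}$ on $\overline B_R$. Outside $B_R$, the function $e^{-\kappa t}\varphi$ is a supersolution by~\eqref{Lyap}, and it tends to infinity with $|x|$. We conclude by the maximum principle.
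\end{proof}

\section{A weighted entropy estimate}\label{Sec:weighted}

We now control the last term in~\eqref{Xminus}, with no lower bound on the solution. Fix a smooth positive function $\zeta$ which equals $|x|^{s-2}$ for $|x|\ge1$, and let
\[
E_i(t):=\int_{B_i}\mathsf e^-\,\zeta\dx\,.
\]

\begin{proposition}\label{Prop:E}
Let $m\ge m_2$, $m>1/2$ and $0<\kappa<s/2$. For $R$ and $C$ large enough,
\[
E_i(0)\le C\quad\mbox{and}\quad\frac{\rm d}{{\rm d}t}E_i\le-\,\kappa\,E_i+C\,y_i\,.
\]
\end{proposition}

\begin{proof}
The assumptions on $m$ mean that $s\ge1$ and $\alpha>2$. By~\eqref{eminus}, $E_i(0)\le\int V^m\zeta\dx$. This integral is finite, because $V^m\zeta=O(|x|^{s-2\alpha})$ and $s+d-2\alpha\le2-\alpha<0$.

Let $Y$ be a smooth vector field which equals $x/|x|^2$ for $|x|\ge1$, and set $Z:=2\,\zeta\,Y+\nabla\zeta$. Thus $Z=s\,|x|^{s-4}\,x$ for $|x|\ge1$. By \eqref{forms} and~\eqref{e}, $\partial_t\mathsf e^-=q_+\nabla\cdot(v\nabla q)$. The no-flux condition and the inequality $|\nabla q_+-q_+Y|^2\ge0$ give
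\begin{align*}
-\frac{\rm d}{{\rm d}t}E_i&=\int_{B_i}v\,\big(\zeta\,|\nabla q_+|^2+q_+\nabla q_+\cdot\nabla\zeta\big)\dx\\
&\ge\int_{B_i}\big(v\,q_+\nabla q_+\cdot Z-\zeta\,|Y|^2\,v\,q_+^2\big)\dx\,.
\end{align*}

Introduce the non-negative function $\Gamma:=\int_0^{q_+}r\,V_{D+r}\rd r$. It satisfies the two identities
\begin{equation}\label{identities}
v\,q_+\nabla q_+=\nabla\Gamma+\mathsf e^-\,\nabla W\,,\qquad P\,\mathsf e^-=v\,q_+^2+(\alpha-2)\,\Gamma\,.
\end{equation}
The first holds because $\nabla V_{D+r}=-\,U_{D+r}\nabla W$. The second is obtained by integrating over $(0,q_+)$ the relation
\[
\partial_r\big(r^2\,V_{D+r}\big)+(\alpha-2)\,r\,V_{D+r}=r\,\big(\alpha\,V_{D+r}-r\,U_{D+r}\big)=P\,r\,U_{D+r}\,.
\]
We insert the first identity and integrate by parts. The boundary term is non-negative, since $Z$ points outwards. Hence
\[
-\frac{\rm d}{{\rm d}t}E_i\ge\int_{B_i}J\dx\,,\qquad J:=\mathsf e^-\,Z\cdot\nabla W-\Gamma\,\nabla\cdot Z-\zeta\,|Y|^2\,v\,q_+^2\,.
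\]

For $|x|\ge1$, Assumption (H0) and the second identity in~\eqref{identities} give
\begin{align*}
|x|^{4-s}\,J&=s\,\mathsf e^-\,x\cdot\nabla W-s\,(d+s-4)\,\Gamma-v\,q_+^2\\
&\ge s\,\big(\tfrac12\,|x|^2-D-K\big)\,\mathsf e^-+(s-1)\,v\,q_+^2+s\,(\alpha+2-d-s)\,\Gamma\,.
\end{align*}
The last two terms are non-negative. In $B_1$, the second identity and $\alpha>2$ show that $v\,q_+^2$ and $\Gamma$ are bounded by $C\,\mathsf e^-$. Altogether,
\[
J\ge\kappa\,\zeta\,\mathsf e^--C\,\mathsf e^-\,\mathbf 1_{B_R}
\]
for $R$ large. By~\eqref{eminus}, $\mathsf e^-\le C\,|w|$ in $B_R$, which ends the proof.
\end{proof}

Define $X(t):=\limsup_{i\to\infty}\big(X_i^+(t)+X_i^-(t)\big)$. By Fatou's lemma, $\int|w(t)|\,\varphi\dx\le X(t)$.

\begin{corollary}\label{Cor:X}
Under the assumptions of Theorem~{\rm\ref{Thm:1}} or of Theorem~{\rm\ref{Thm:2}}, for any $0<\kappa<s/2$ there exist $R$ and $C$ such that
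\begin{equation}\label{Duhamel}
X(t)\le C\,e^{-\kappa t}+C\int_0^te^{-\kappa(t-\tau)}\,y(\tau)\rd\tau\quad\forall\;t\ge0\,.
\end{equation}
\end{corollary}

\begin{proof}
In the case of Theorem~\ref{Thm:1}, $|x|^s\,V$ is integrable because $s+d<2\alpha$. So in both cases $|x|^s\,|v_0-V|$ is integrable, and the $X_i^\pm(0)$ are bounded. In the case of Theorem~\ref{Thm:2}, it is enough to integrate the inequalities of Lemma~\ref{Lem:moment} and let $i\to\infty$.

In the case of Theorem~\ref{Thm:1}, apply Lemma~\ref{Lem:moment} and Proposition~\ref{Prop:E} with some $\kappa'\in(\kappa,s/2)$. The function $N_i:=X_i^++X_i^-+\frac s{\kappa'-\kappa}\,E_i$ satisfies $N_i'\le-\,\kappa\,N_i+C\,y_i$, and we conclude in the same way.
\end{proof}

\section{Convergence with rates}\label{Sec:rates}

\subsection{Proof of Theorems~\ref{Thm:1} and~\ref{Thm:2}}

By Lemma~\ref{Lem:gap}, $\lambda_D>0$. Under (H0'), $\lambda_D\ge s/2$ by Proposition~\ref{Prop:HP}. Fix
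\[
0<\kappa_1<\kappa<\min\{\lambda_D,s/2\}\,,
\]
and take $R$ as in Corollary~\ref{Cor:X}. We claim that $e^{\kappa_1t}\,y(t)$ is bounded. By~\eqref{Duhamel}, the claim gives \eqref{main} with the rate $\kappa_1$, which proves both theorems.

Suppose that the claim is false. Since $y$ is continuous, there are times $t_j\to\infty$ such that, with $\varepsilon_j:=y(t_j)$,
\[
e^{\kappa_1t_j}\,\varepsilon_j\to\infty\quad\mbox{and}\quad y(t)\le e^{\kappa_1(t_j-t)}\,\varepsilon_j\quad\forall\;t\in[0,t_j]\,.
\]
By~\eqref{Duhamel}, there is a constant $C_1$, independent of $j$, such that
\begin{equation}\label{past}
X(t_j-\tau)\le C_1\,e^{\kappa_1\tau}\,\varepsilon_j\quad\forall\;\tau\in[0,t_j]\,.
\end{equation}

\smallskip\noindent\emph{Choice of a test function.} We read the second equation in~\eqref{forms} as a linear equation for $w$. By Proposition~\ref{Prop:conv}, it is uniformly parabolic on $[t_j-1,t_j]\times B_{2R}$, with uniformly smooth coefficients. Interior estimates and~\eqref{past} show that $w(t_j)/\varepsilon_j$ is bounded in $C^1(\overline B_R)$. Along a subsequence it converges uniformly to a function of norm $1$ in $\LL^1(B_R)$. Hence there is a function $g\in C_c^\infty(B_R)$ with $|g|\le1$ such that
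\[
\int w(t_j)\,g\dx>\tfrac12\,\varepsilon_j
\]
for all large $j$. Let $\gamma$ and $C_g$ be given by Lemma~\ref{Lem:lin}. Fix $T$ so large that
\begin{equation}\label{T}
2\,C_1\,C_g\,e^{-(\kappa-\kappa_1)T}\le\tfrac14\,.
\end{equation}

\smallskip\noindent\emph{Duality.} Let $a_i$ be the coefficient $a$ associated with $v_i$. By Lemmas~\ref{Lem:approx} and~\ref{Lem:reg} and Proposition~\ref{Prop:conv}, we can choose $i=i(j)\to\infty$ so fast that $a_i(t_j-\cdot)\to P/\alpha$ in $C^\infty_{\rm loc}([0,T]\times\RR^d)$, and
\begin{gather*}
\int w_i(t_j)\,g\dx\ge\tfrac12\,\varepsilon_j\,,\qquad\int w_i\dx=o(\varepsilon_j)\,,\\
\int|w_i(t_j-T)|\,\varphi\dx\le2\,C_1\,e^{\kappa_1T}\,\varepsilon_j\,.
\end{gather*}
Let $\gamma_j$ solve the Neumann problem
\[
\partial_\tau\gamma_j=a_i(t_j-\tau)\,\Delta\gamma_j-\nabla W\cdot\nabla\gamma_j\quad\mbox{in }(0,T)\times B_i\,,\qquad\gamma_j(0)=g\,.
\]
By~\eqref{forms} and the two boundary conditions, $\int w_i(t_j-\tau)\,\gamma_j(\tau)\dx$ does not depend on $\tau$.

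The maximum principle gives $|\gamma_j|\le1$. By Schauder estimates and the uniqueness in Lemma~\ref{Lem:lin}, $\gamma_j(T)\to\gamma(T)$ locally uniformly. Since $\varphi$ tends to infinity, $\sup_{B_i}|\gamma_j(T)-\gamma(T)|/\varphi\to0$. Therefore
\begin{align*}
\tfrac12\,\varepsilon_j&\le\int w_i(t_j-T)\,\big(\gamma_j(T)-\bar g\big)\dx+o(\varepsilon_j)\\
&\le\big(C_g\,e^{-\kappa T}+o(1)\big)\,2\,C_1\,e^{\kappa_1T}\,\varepsilon_j+o(\varepsilon_j)\,.
\end{align*}
For $j$ large, this contradicts~\eqref{T}.\qed

\subsection{Proof of Theorem~\ref{Thm:3}}

Regularity estimates depend on $W$, so we cannot wait until $v/V$ is close to $1$, as is done in~\cite{BBDGV}. We correct $\cF$ by cubic entropies instead, which decay faster.

We may assume $\lambda>0$. In this proof, the positive constants $c$ and $C$ depend only on $m$ and $D_0/D_1$. The function $q$ takes its values in $I:=[D_1-D,D_0-D]$. With $A:=(\alpha+1)/D_1$, we have $A\,|q|\le C$ and
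\begin{equation}\label{compare}
\frac{V_{D+r}}{V_{D+r'}}\le e^{A|r-r'|}\,,\qquad\frac{U_{D+r}}{U_{D+r'}}\le e^{A|r-r'|}\quad\forall\;r,r'\in I\,.
\end{equation}
In particular, $\cF$ is comparable to $\int q^2\rd\mu$. We write $|\mu|:=\mu(\RR^d)$.

\smallskip\noindent\emph{A first rate.} We have $V-v=q\,\tilde U$, where $\tilde U:=\int_0^1U_{D+\tau q}\rd\tau$. By Lemma~\ref{Lem:approx}, $\int q\,\tilde U\dx=0$. Together with~\eqref{compare}, this gives
\begin{equation}\label{mean}
\int q^2\rd\mu\le C\int|q-\bar q|^2\rd\mu\,,\qquad\Big|\int q\rd\mu\Big|\le C\,A\int q^2\rd\mu\,.
\end{equation}
By \eqref{dH} and~\eqref{gap}, we get $\cF'\le-\,c\,\lambda\,\cF$. Hence
\begin{equation}\label{theta}
\theta(t):=A\,\Big(\frac1{|\mu|}\int q^2\rd\mu\Big)^{1/2}\le C\,e^{-c\lambda t}\,.
\end{equation}

\smallskip\noindent\emph{Cubic entropies.} Define $\delta$ by $e^{4A\delta}=16/15$. For an integer $j\ge0$ and a choice of sign, let $z_j:=(\pm q-j\delta)_+$. Let $G_j^\pm$ be the entropy $\cH_\psi$ associated with $\psi(r)=\pm(\pm r-j\delta)_+^2$. It is comparable to $\int z_j^3\rd\mu$. It vanishes unless $\pm j\delta\in I$, and this leaves at most $C$ values of $j$.

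For such a value of $j$, let $D':=D\pm j\delta$ and $f:=\min\{z_j,2\delta\}$. By \eqref{dH} and~\eqref{compare},
\[
-\frac{\rm d}{{\rm d}t}G_j^\pm=2\int v\,z_j\,|\nabla z_j|^2\dx\ge\frac89\,e^{-2A\delta}\int\big|\nabla f^{3/2}\big|^2\,V_{D'}\dx\,.
\]
We apply~\eqref{gap} to $f^{3/2}$, with $D'$ in place of $D$. By H\"older's inequality, the contribution of the average is at most
\[
\frac C{|\mu|}\Big(\int|q|^{3/2}\rd\mu\Big)^2\le\frac{C\,\theta\,\cF}A\,.
\]
Moreover, $z_j\le2\,z_{j+1}$ wherever $z_j>2\delta$, so that
\[
G_j^\pm\le\frac13\,e^{2A\delta}\int f^3\rd\mu_{D'}+C\,G_{j+1}^\pm\,.
\]
Since $\frac83\,e^{-4A\delta}=\frac52$, the functions $G_j:=A\,(G_j^++G_j^-)$ satisfy $G_j\le C\,\cF$ and
\begin{equation}\label{Gj}
G_j'\le-\,\tfrac52\,\lambda\,G_j+C\,\lambda\,G_{j+1}+C\,\lambda\,\theta\,\cF\,.
\end{equation}

\smallskip\noindent\emph{Conclusion.} By~\eqref{compare}, $V\le v+C\,A\,|q|\,v$. So there is a constant $C_0$ such that
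\[
(\cF+C_0\,G_0)'\le-\int|\nabla q|^2\,V\dx\le-\,\lambda\int q^2\rd\mu+C\,\lambda\,\theta\,\cF\,,
\]
where we have used \eqref{gap}, \eqref{mean} and the boundedness of $\theta$. By~\eqref{compare} again, $2\,\cF\le\int q^2\rd\mu+C\,G_0$. It follows that
\[
(\cF+C_0\,G_0)'\le-\,2\,\lambda\,(\cF+C_0\,G_0)+C\,\lambda\,G_0+C\,\lambda\,\theta\,\cF\,.
\]
Take the same constant $C$ here and in~\eqref{Gj}, and define
\[
\cH:=\cF+C_0\,G_0+\sum_{j\ge0}(2\,C)^{j+1}\,G_j\,.
\]
Adding up the inequalities, we get $\cH'\le-\,2\,\lambda\,\cH+C'\lambda\,\theta\,\cF$, while $\cF\le\cH\le C'\cF$. Here $C'$ again depends only on $m$ and $D_0/D_1$. By~\eqref{theta}, $\int_0^\infty\lambda\,\theta\rd t\le C$, and Gronwall's lemma gives the result. The last assertion of the theorem follows from Proposition~\ref{Prop:HP}.\qed

\appendix

\section{The Hardy--Poincar\'e constant of a convex potential}\label{App:A}

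\begin{proposition}\label{Prop:HP}
If {\rm(H0')} holds and $m>m_3$, then $\lambda_D\ge s/2$ for all $D>0$.
\end{proposition}

We use the following special case of the localization theorem~\cite[Theorem~1.2]{K}. Let $B\subset\RR^d$ be a ball, let $N\ge d$ be a real number, and let $g$ be a bounded function with $\int_Bg\dx=0$. Then Lebesgue measure on $B$ is a mixture of measures, for almost all of which $g$ has integral zero. Almost every one of them is carried either by a point, or by an open segment on which it has a density $\ell^{N-1}$, with $\ell$ smooth, positive and concave.

\begin{proof}
It is enough to prove that
\begin{equation}\label{HPball}
\frac{\alpha\,s}2\,\min_{c\in\RR}\int_B|f-c|^2\,P^{-\alpha-1}\dx\le\int_B|\nabla f|^2\,P^{-\alpha}\dx
\end{equation}
for every ball $B$ and every smooth $f$. Apply the localization theorem with $N:=\alpha+2-s\ge d$ and $g:=(f-c)\,P^{-\alpha-1}$, where $c$ is the optimal constant. The same $c$ is then optimal on almost every segment, and $f=c$ at almost every one of the points. So it suffices to prove~\eqref{HPball} on an interval, for the measure $\ell^{N-1}\rd r$ and with $P''\ge1$. By exhaustion, we may assume that the interval $[r_-,r_+]$ is compact, and that $\ell$ is smooth and positive on it.

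The function $\omega:=P'\ell-P\ell'$ satisfies $\omega'=P''\ell-P\ell''\ge\ell$. Choose $r_0\in[r_-,r_+]$ such that $\omega\le0$ on $[r_-,r_0)$ and $\omega\ge0$ on $(r_0,r_+]$. We prove the inequality with $c=f(r_0)$ on $[r_0,r_+]$. The other side is symmetric. Let
\[
S(r):=\int_{r_0}^r\ell\,,\qquad b(r):=\int_{r_0}^r\ell^{s-1}\,,
\]
so that $\omega\ge S$. Since $(\ell^2-2\,\ell'S)'=-\,2\,\ell''S\ge0$, we have $2\,\ell'S\le\ell^2$. As $s\le2$, this gives
\[
(\ell^{s-2}S)'=\ell^{s-1}-(2-s)\,\ell^{s-3}\,\ell'S\ge\tfrac s2\,\ell^{s-1}\,.
\]
Hence $\ell^{s-2}\,\omega\ge\frac s2\,b$. The function $\Phi:=(\ell/P)^\alpha=\ell^{N-1}P^{-\alpha}\,b'$ therefore satisfies
\[
-\,\Phi'=\alpha\,\ell^{N-1}P^{-\alpha-1}\,\ell^{s-2}\,\omega\ge\frac{\alpha\,s}2\,\ell^{N-1}P^{-\alpha-1}\,b\,.
\]
By the Cauchy--Schwarz inequality, $|f(r)-c|^2\le b(r)\int_{r_0}^r|f'|^2/b'$. Fubini's theorem now yields
\begin{align*}
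\frac{\alpha\,s}2\int_{r_0}^{r_+}|f-c|^2\,P^{-\alpha-1}\,\ell^{N-1}\rd r&\le\int_{r_0}^{r_+}\big(\Phi-\Phi(r_+)\big)\,\frac{|f'|^2}{b'}\rd r\\
&\le\int_{r_0}^{r_+}|f'|^2\,P^{-\alpha}\,\ell^{N-1}\rd r\,.\qedhere
\end{align*}
\end{proof}

\section{Optimality of the rate and of the thresholds}\label{App:B}

\subsection{The potential}

Let $\eta$ be a smooth convex function with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[1,\infty)$. Set $r_1:=1$, $L_j:=e^{r_j}$ and $r_{j+1}:=L_j^2$. With $r=|x|$, define
\[
W(x):=\frac{r^2}2+\sum_{j\ge1}L_j\,\eta(r-r_j)\,.
\]
The sum is locally finite and (H0') holds. Both $r_j$ and $\sum_{k<j}L_k$ are $o(L_j)$, while $r_{j+1}/L_j\to\infty$. Hence, for any $D>0$,
\begin{equation}\label{scale}
L_j^{-2}\,P(L_j\,r)\to p(r):=r+\frac{r^2}2\quad\mbox{locally uniformly on }(0,\infty)\,.
\end{equation}

\begin{lemma}\label{Lem:test}
Let $m_*<m\le m_1$, $\sigma:=\max\{s,0\}$ and $\kappa>\sigma/2$. There is a radial function $f\in C_c^\infty(\RR^d\setminus\{0\})$ such that
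\[
\int f\rd\mu=0\quad\mbox{and}\quad\int|\nabla f|^2\,V\dx<\kappa\int f^2\rd\mu\,.
\]
\end{lemma}

\begin{proof}
Since $s=\alpha+2-d$, we have $\frac p\alpha\,\Delta r^\sigma-p'\,\partial_rr^\sigma=-\frac\sigma2\,r^\sigma$. For $f_0=r^\sigma h$ with $h\in C_c^\infty(0,\infty)$, an integration by parts gives
\[
\int_0^\infty\Big(|f_0'|^2\,p^{-\alpha}-\frac{\sigma\,\alpha}2\,f_0^2\,p^{-\alpha-1}\Big)\,r^{d-1}\rd r=\int_0^\infty|h'|^2\,r^{2\sigma+d-1}\,p^{-\alpha}\rd r\,.
\]
The last weight is of order $r^{1+|s|}$ at $0$. At infinity it is of order $r^{3-d}$ if $s>0$, and of order $r^{d-1-2\alpha}$ otherwise. In all cases it is bounded by $C\,r$. Take $h(r)=\chi(|\log r|/n)$. The right-hand side is then $O(1/n)$, so that for $n$ large,
\[
\int_0^\infty|f_0'|^2\,p^{-\alpha}\,r^{d-1}\rd r<\kappa\,\alpha\int_0^\infty f_0^2\,p^{-\alpha-1}\,r^{d-1}\rd r\,.
\]
By~\eqref{scale}, $f_0(|x|/L_j)$ satisfies the required strict inequality for all large $j$. Choose two of these functions with disjoint supports, and take a non-zero linear combination with zero average.
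\end{proof}

\subsection{Proof of Theorem~\ref{Thm:4}, (i)}

The solution is radial. By~\eqref{forms}, the function $M(t,r):=\int_0^rw(t,\rho)\,\rho^{d-1}\rd\rho$ solves
\begin{equation}\label{M}
\partial_tM=r^{d-1}\,\partial_r\big(a\,r^{1-d}\,\partial_rM\big)+W'\,\partial_rM\,.
\end{equation}
It tends to $0$ as $r\to0$ and as $r\to\infty$, uniformly in $t$. At $t=0$ it is non-negative and not identically zero. By the strong maximum principle, $M>0$ for $t$, $r>0$.

Suppose that $e^{\kappa t}\,\|w(t)\|_1$ is bounded for some $\kappa>\sigma/2$. By (H2) and interior estimates, $a(t)\to P/\alpha$ in $C^1_{\rm loc}$. So the coefficients of~\eqref{M} converge locally uniformly to those of
\[
\mathcal M\xi:=\nu\,(\xi'/n)'\,,\qquad\mbox{where}\quad\nu:=r^{d-1}\,V\,,\quad n:=r^{d-1}\,U_D\,.
\]
Let $f$ be given by Lemma~\ref{Lem:test}. The function $\xi_0(r):=\int_0^rf\,n$ is supported in a compact interval $I\subset(0,\infty)$, and
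\[
\int\frac{|\xi_0'|^2}n=\int f^2\,n=-\int\xi_0\,f'<\Big(\int\frac{\xi_0^2}\nu\Big)^{1/2}\Big(\kappa\int f^2\,n\Big)^{1/2}\,.
\]
Thus $\int|\xi_0'|^2/n<\kappa\int\xi_0^2/\nu$. This means that the first Dirichlet eigenvalue $\kappa_0$ of $-\mathcal M$ on $I$ is smaller than $\kappa$.

Let $\xi$ be a positive eigenfunction. Choose $\varepsilon>0$ and $\kappa_1$ with $(1+\varepsilon)\,\kappa_0<\kappa_1<\kappa$, and set $z:=\xi^{1+\varepsilon}$. In the interior of $I$,
\[
\mathcal Mz+\kappa_1\,z\ge c\,\xi^{\varepsilon-1}\,\big(\xi^2+|\xi'|^2\big)\ge c'\,\big(|z'|+|z''|\big)
\]
for some $c$, $c'>0$. Hence $e^{-\kappa_1t}z$ is a subsolution of~\eqref{M} on $I$ for large $t$. By comparison, $M\ge c''\,e^{-\kappa_1t}z$ on $I$ for large $t$, with $c''>0$. Since $M\le C\,\|w\|_1$ and $\kappa_1<\kappa$, this is a contradiction.\qed

\subsection{Proof of Theorem~\ref{Thm:4}, (ii)}

Let $\vartheta$ be smooth, non-decreasing, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Fix an integer $k\ge\alpha$, and define
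\[
\phi(r):=\int_0^r\vartheta(\rho)^k\,\rho^{1-d}\rd\rho\,,\qquad\phi_j(x):=\phi(|x|/r_j)\,.
\]
Then $0\le\phi_j\le1$ and $\nabla W\cdot\nabla\phi_j\ge0$. The Laplacian of $\phi_j$ is supported in the shell $2\,r_j\le|x|\le3\,r_j$. In this shell, with $\vartheta$ evaluated at $|x|/r_j$,
\[
0\le\Delta\phi_j\le C\,r_j^{-2}\,\vartheta^{k-1}\,,\qquad\nabla W\cdot\nabla\phi_j\ge c\,L_j\,r_j^{-1}\,\vartheta^k\,.
\]
We test the equation for $v_i$ with $\phi_j$ and drop the boundary term, which is non-positive. Young's inequality $v^mA-v\,B\le C\,A^\alpha B^{1-\alpha}$ then gives
\[
\frac{\rm d}{{\rm d}t}\int_{B_i}v_i\,\phi_j\dx\le\int_{B_i}\big(v_i^m\,\Delta\phi_j-v_i\,\nabla W\cdot\nabla\phi_j\big)\dx\le C\,r_j^{\,d-1-\alpha}\,L_j^{1-\alpha}\,.
\]
For $j$ large, $\phi_j$ vanishes on the support of $v_0$. Letting $i\to\infty$, we obtain
\[
\int v(t)\,\phi_j\dx\le C\,t\,r_j^{\,d-1-\alpha}\,L_j^{1-\alpha}\,.
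\]
On the other hand, \eqref{scale} shows that $\int V\phi_j\dx\ge c\,L_j^{\,d-2\alpha}$. Take $t_j:=c_0\,(L_j/r_j)^{d-1-\alpha}$, with $c_0>0$ small. Then $t_j\to\infty$, because $\alpha<d-1$, and
\[
\|v(t_j)-V\|_1\ge\int\big(V-v(t_j)\big)\,\phi_j\dx\ge\tfrac c2\,L_j^{\,d-2\alpha}\,.
\]
Since $r_j=\log L_j$, we conclude that $t_j^\beta\,\|v(t_j)-V\|_1\to\infty$ whenever $\beta\,(d-1-\alpha)>2\alpha-d$.\qed

\end{document}
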